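\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled]{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\tO}{\tilde O}
\newcommand{\cut}{\operatorname{cut}}
\newcommand{\lo}{\mathit{lo}}
\newcommand{\hi}{\mathit{hi}}

\title{Work-Optimal Parallel Edge-Connectivity Augmentation\\ and Splitting-Off for Non-Sparse Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give the first work-efficient parallel algorithms for three classical problems on weighted undirected graphs: optimal edge-connectivity augmentation, Lov\'asz splitting-off, and finding all extreme sets. For every constant $\epsilon>0$ they use $O(m+n^{1+\epsilon})$ work and polylogarithmic depth, and they succeed with high probability. Another choice of parameters gives near-linear work at every density. The bounds do not depend on the size of the weights or of the target connectivity. The work is linear on non-sparse graphs, so it improves even on the best sequential algorithm, which takes $m\,\mathrm{polylog}\,n$ time for polynomially bounded weights [Cen, Li and Panigrahi, STOC'22].
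\end{abstract}

\tableofcontents

\section{Introduction}

A minimum cut measures how well a network is connected. The \emph{edge-connectivity augmentation} problem asks how to improve it. The input is an undirected graph $G=(V,E)$ with positive integer weights and a target $k$. The goal is to add edges of minimum total integer weight so that every cut has value at least $k$. In the related \emph{splitting-off} problem, the edges at a vertex $s$ must be paired up and replaced by shortcuts, so that the other vertices stay $k$-edge-connected. Lov\'asz \cite{Lov79} proved that this is possible when $k\ge2$ and $s$ has even degree. The fastest algorithms for both problems use \emph{extreme sets}, the vertex sets whose cut is cheaper than that of each nonempty proper subset. We write $n=|V|$ and $m=|E|$, and $\tO$ hides factors polylogarithmic in $n$. Our algorithms are correct with high probability (w.h.p.), meaning probability $1-n^{-C}$ for any desired constant $C$.

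Sequentially, Watanabe and Nakamura \cite{WN87} solved unweighted augmentation in polynomial time, and Frank \cite{Fra92} gave a strongly polynomial algorithm. A series of improvements led to the $\tO(n^2)$ algorithm of Bencz\'ur and Karger \cite{BK00}, which stood for two decades. Cen, Li and Panigrahi then reduced all three problems to polylogarithmically many maximum flows \cite{CLP22a}, and later solved them in $\tO(m)$ time for polynomially bounded weights \cite{CLP22b}.

In parallel, the minimum cut itself is well understood. Geissmann and Gianinazzi \cite{GG18} found it with near-linear work and polylogarithmic depth. Anderson and Blelloch \cite{AB21} reduced the work to $O(m\log^2n)$, and L\'opez-Mart\'inez, Mukhopadhyay and Nanongkai \cite{LMN21} reduced it to $O(m\log n+n^{1+\epsilon})$.\footnote{Recent sequential algorithms find a minimum cut with constant probability in linear time on all but the sparsest graphs \cite{GH26}.} Augmentation has not kept pace. Bencz\'ur \cite{Ben99} placed it in RNC, but we know of no polylogarithmic-depth algorithm with subquadratic work for any of the three problems. Maximum flow is of little help here, since it is P-complete for weights written in binary \cite{GSS82}.

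\paragraph{Our results.} We solve all three problems with linear work on non-sparse graphs.

\begin{theorem}\label{thm:main}
For every constant $\epsilon>0$, each of the following can be computed w.h.p.\ with $O(m+n^{1+\epsilon})$ work and polylogarithmic depth:
\begin{enumerate}
\item the forest of all extreme sets of a graph with positive real weights, with their cut values;
\item an optimal augmentation of an integer-weighted graph to any connectivity $k$;
\item a complete splitting-off at a vertex of even degree in an integer-weighted graph that preserves $k$-edge-connectivity of the other vertices, for any $k\ge2$.
\end{enumerate}
Each can also be computed with $O(m\log^3n)+\tO(n)$ work and polylogarithmic depth. The outputs of (2) and (3) consist of $O(n)$ weighted edges.
\end{theorem}

For $m=n^{1+\Omega(1)}$ the work is $O(m)$, the cost of reading the input. To our knowledge no linear-time algorithm was known for these problems, even sequentially. Table~\ref{tab} lists the earlier bounds.

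\emph{Remark:} The algorithms are Monte Carlo. We have not optimized the exponent of the depth, which is larger than in the $O(\log^3n)$ bound known for the minimum cut. We do not obtain linear work on sparse graphs.

\begin{table}[t]
\centering
\begin{tabular}{|l|c|c|l|}
\hline
\textbf{Source}&\textbf{Work}&\textbf{Depth}&\textbf{Remark}\\\hline
\cite{Ben99}&polynomial&polylogarithmic&\\
\cite{BK00}&$\tO(n^2)$&sequential&\\
\cite{CLP22b}&$\tO(m)$&sequential&polynomially bounded weights\\\hline
Here&$O(m+n^{1+\epsilon})$&polylogarithmic&optimal on non-sparse graphs\\
Here&$\tO(m)$&polylogarithmic&all densities\\\hline
\end{tabular}
\caption{Randomized algorithms for edge-connectivity augmentation.}\label{tab}
\end{table}

Like \cite{CLP22b}, we find the extreme sets in phases of increasing cut value, and each phase packs trees that cross the sought sets at most twice \cite{Kar00}. The first challenge is to search such a tree in parallel. The Monge-matrix method of \cite{MN20,GMW21,LMN21} finds row and column minima, but an extreme set need not be either. We show that the relevant entries lie on one monotone chain, which can be traced from row minima over suitable windows.

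The second challenge is that there are polylogarithmically many trees, while linear work allows only $O(1)$ passes over the edges. We build a single vertex order in which every cut of interest, across many phases and all their trees, consists of few intervals. One range-searching structure then answers all exact cut queries.

The third challenge is that the algorithm of \cite{BK00} adds paths one after another, each chosen according to its predecessors. We give a closed formula for the endpoints of all paths in such a sequence. The last unit of connectivity is added by random matchings, without building a cactus.

\paragraph{Organization.} Section~\ref{sec:prelim} collects the tools. Section~\ref{sec:phase} implements one phase, and Section~\ref{sec:all} combines phases to find all extreme sets. Section~\ref{sec:split} treats splitting-off and augmentation.

\section{Preliminaries}\label{sec:prelim}

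This section fixes the model and recalls facts about extreme sets, sampling, tree packing and range searching.

\subsection{Model of Computation}

We use the work-depth model with concurrent reads and writes. Arithmetic and comparisons on weights cost one unit, as does drawing a random word. On inputs of size at least $n$, the following take linear work and polylogarithmic depth w.h.p.: prefix sums, grouping by key \cite{GSSB15}, building a hash table \cite{GMV91}, and computing connected components or an optimal spanning forest \cite{PR02}. When many small instances are processed together, we run these routines on their disjoint union. We also use sorting, list ranking, tree contraction and Euler tours \cite{JaJa92}. Parallel input edges are merged at the start, so $m\le n^2$.

Throughout, $B\in[2,n]$ is an integer parameter and $h=\lceil\log_Bn\rceil$. We prove work bounds of the form $O(mh^3)+\tO(nB^4)$. The choices $B=\lceil n^{\epsilon/5}\rceil$ and $B=2$ give the two bounds of Theorem~\ref{thm:main}.

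\subsection{Extreme Sets}

The \emph{value} $d(S)$ of a vertex set $S$ is the total weight of the edges leaving it. For a graph $H$ other than the one under discussion we write $d_H$. Cut functions are submodular and posimodular:
\[
d(S)+d(Y)\ge d(S\cap Y)+d(S\cup Y),\qquad d(S)+d(Y)\ge d(S\setminus Y)+d(Y\setminus S).
\]

\begin{definition}[Extreme set]
A nonempty set $S\subseteq V$ is \emph{extreme} if $d(A)>d(S)$ for all $\emptyset\ne A\subsetneq S$.
\end{definition}

We allow $S=V$, so the maximal extreme sets are the connected components. Every nonempty set $S$ contains an extreme set of value at most $d(S)$: take a minimal one among its cheapest nonempty subsets. By posimodularity, two extreme sets are disjoint or nested. Hence there are fewer than $2n$ of them, and they form a forest under inclusion.

An \emph{instance} is a graph on a vertex set $U\cup\{o\}$ in which we want the extreme subsets of $U$. The following partition is from \cite{CLP22b}.

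\begin{definition}[Parts]
For $c>0$, two vertices of $U$ lie in the same \emph{$c$-part} if no extreme subset of $U$ of value less than $c$ separates them.
\end{definition}

\begin{lemma}\label{lem:parts}
Every nonempty $A\subseteq U$ with $d(A)<c$ contains a $c$-part. In particular, nonempty proper subsets of a $c$-part have value at least $c$. Every extreme $S\subseteq U$ with $d(S)\ge c$ lies inside a $c$-part.
\end{lemma}
\begin{proof}
The set $A$ contains an extreme set of value less than $c$, and such a set is a union of parts. The set $S$ contains no extreme set $Y$ of value less than $c$, so it is inside or disjoint from each such $Y$.
\end{proof}

\subsection{Sampling and Tree Packing}

Consider a graph of total weight $W\ge c$. Its \emph{$c$-sample} is the multigraph formed by $N=\lceil CW\log n/c\rceil$ independent draws of an edge with probability proportional to weight, where $C$ is a large constant. Each drawn edge gets weight $W/N=\Theta(c/\log n)$.

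\begin{lemma}[\cite{Kar99}]\label{lem:sample}
Let $K$ have $O(n)$ vertices and minimum cut at least $c$. Let $H$ be a $c$-sample of a subgraph $K'$. Then w.h.p.\ $|d_H(S)-d_{K'}(S)|\le d_K(S)/200$ for all $S$.
\end{lemma}
\begin{proof}
By a Chernoff bound, a cut with $d_K(S)=\alpha c$ fails with probability $n^{-\Omega(C\alpha)}$. There are $n^{O(\alpha)}$ cuts of value at most $\alpha c$ \cite{Kar99}, so a union bound applies.
\end{proof}

\begin{lemma}[Greedy packing \cite{PST95,Kar00}]\label{lem:pack}
Consider a multigraph with $M\le n^{O(1)}$ edges in which every cut has at least $\ell=\Theta(\log n)$ edges. With $\tO(M)$ work and polylogarithmic depth we can find $t=O(\log^2n)$ spanning trees such that each edge lies in at most $2.2\,t/\ell$ of them.
\end{lemma}
\begin{proof}
Give an edge length $1.05^j$ if it lies in $j$ earlier trees, and repeatedly take a minimum spanning tree. After doubling every edge there are at least $\ell$ disjoint spanning trees \cite{NW61}, so the chosen tree has at most a $2/\ell$ fraction of the total length. After $t$ steps the total length is at most $Me^{0.1t/\ell}$. Taking $t=\lceil140\,\ell\ln M\rceil$ gives the bound.
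\end{proof}

\subsection{Range Searching}

A \emph{range tree} on $N\le n^{O(1)}$ points in constant dimension is built with $\tO(N)$ work and polylogarithmic depth. It can count, sum, minimize over, or sample from the points of a box with polylogarithmic work, and list them at polylogarithmic cost each. For the edges of the input graph we need cheaper preprocessing, and use the trade-off of \cite{GMW21,LMN21}. The next two lemmas are proved in the appendix.

\begin{lemma}\label{lem:sums}
Fix an order of the vertices of a graph with $m$ edges. After $O(mh^2)$ work, we can return the total weight between any two disjoint intervals with $\tO(B^2)$ work. Both steps have polylogarithmic depth.
\end{lemma}

\begin{lemma}\label{lem:convert}
Let $\sigma$ be an order of a set $X$, and $\sigma'$ an order of a superset of $X$. After $\tO(|X|)$ work, the following holds for any $A\subseteq X$ given as $O(1)$ intervals of $\sigma$. We can count the maximal $\sigma'$-intervals of $A$ with polylogarithmic work, and list them with polylogarithmic work each. All depths are polylogarithmic.
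\end{lemma}

\section{Extreme Sets of Nearly Equal Value}\label{sec:phase}

Fix an instance, a level $c$ and a $c$-part $X$. In this section we access the graph only through two tools, which Section~\ref{sec:all} supplies.
\begin{itemize}
\item A \emph{sketch} is a multigraph $H$ with equal edge weights $\Theta(c/\log n)$ such that $0.99\,d(A)\le d_H(A)\le1.01\,d(A)$ for all $\emptyset\ne A\subsetneq X$. Let $m_X$ be the number of its edges that meet $X$.
\item An \emph{evaluator} takes a set $A\subseteq X$, given as $O(1)$ intervals in one of polylogarithmically many orders of $X$. It returns either $d(A)$ or $\infty$, and it returns $d(A)$ whenever $d(A)\le2c$.
\end{itemize}

\begin{theorem}\label{thm:phase}
The forest of extreme subsets of $X$ of value less than $1.1c$ can be found w.h.p.\ with $\tO(|X|)$ evaluations, $\tO(|X|+m_X)$ further work, and polylogarithmic depth. So can the smallest such set containing each vertex.
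\end{theorem}

Call a set a \emph{target} if it is an extreme proper subset of $X$ of value less than $1.1c$. It suffices to find the targets. Indeed, if $d(X)<1.1c$, then $X$ is extreme exactly when it is cheaper than all targets. So assume $|X|\ge2$. Algorithm~\ref{alg:phase} outlines the four subsections below.

\begin{algorithm}[H]
\caption{Schematic of one phase on one part.}\label{alg:phase}
\begin{algorithmic}[1]
\State Pack trees on $X$ so that each target crosses some tree at most twice.
\State Cover these targets by grids of total side length $\tO(|X|)$.
\State List a chain of candidates in each grid.
\State Discard the candidates that are not extreme.
\end{algorithmic}
\end{algorithm}

\subsection{Finding the trees}

The cut around $X$ may be much cheaper than $c$, so we cannot treat the outside of $X$ as one more vertex when packing trees. We merge it into a vertex of $X$ instead. Choose a uniformly random edge of $H$ leaving $X$, and call its end $v\in X$ the \emph{anchor}. If there is no such edge, choose $v$ arbitrarily. Let $K_v$ be $H$ with all vertices outside $X$ merged into $v$, and let $\cut_v$ be its cut function. Then $\cut_v(A)$ equals $d_H(A)$ if $v\notin A$, and $d_H(X\setminus A)$ otherwise. By Lemma~\ref{lem:parts}, $K_v$ has minimum cut at least $0.99c$.

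Apply Lemma~\ref{lem:pack} to $K_v$. A cut of value $y$ is crossed by at most
\begin{equation}\label{eq:cross}
2.2\,t\cdot\frac{y}{0.99c}\le 2.23\,\frac{ty}{c}
\end{equation}
tree edges, summed over the $t$ trees. We repeat this for $O(\log n)$ independent anchors. A tree $T$ with anchor $v$ \emph{catches} a set $\emptyset\ne S\subsetneq X$ if $\cut_v(S)\le1.12c$ and at most two edges of $T$ cross $S$.

\begin{claim}
W.h.p.\ every target is caught by some tree.
\end{claim}
\begin{proof}
A target $S$ has $d_H(S)\le1.12c$. If at least half of the edges of $H$ leaving $X$ end in $S$, then $d_H(X\setminus S)\le d_H(S)$. This includes the case of no such edges, and it gives $\cut_v(S)\le1.12c$ for every anchor. Otherwise $v\notin S$ with probability at least $1/2$, with the same conclusion. For such an anchor, \eqref{eq:cross} is less than $3t$, so some tree crosses $S$ at most twice.
\end{proof}

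\subsection{From trees to grids}

Fix a tree $T$ with anchor $v$. Each side of a cut that crosses $T$ at most twice is a union of at most three intervals in the preorder of $T$. So we can pass it to the evaluator, and range trees give its values under $d_H$ and $\cut_v$. We evaluate both sides of every single tree edge directly. For pairs of edges we use the following structure.

\begin{definition}[Grid]
A \emph{grid} consists of disjoint nonempty sets $S_0,A_1,\dots,A_p,A'_1,\dots,A'_q$. Its \emph{cells} are
\[
S(i,j)=S_0\cup A_1\cup\dots\cup A_i\cup A'_1\cup\dots\cup A'_j\qquad(0\le i\le p,\ 0\le j\le q).
\]
We require that each cell, each union of consecutive $A_i$'s, and each union of consecutive $A'_j$'s is a side of a cut crossing $T$ twice. The \emph{length} of the grid is $p+q+2$.
\end{definition}

\begin{lemma}\label{lem:grids}
With $\tO(|X|+m_X)$ work and polylogarithmic depth we can build grids of total length $\tO(|X|)$ such that, w.h.p., every set caught by $T$ with two crossing edges is a cell.
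\end{lemma}
\begin{proof}
We find the relevant pairs of paths by sampling, as in \cite{MN20}. Partition the edges of $T$ into heavy paths, so that every path of $T$ uses edges of $O(\log n)$ of them. An edge of $K_v$ \emph{covers} the tree edges on the path between its ends. For each tree edge $e$, draw $O(\log n)$ uniformly random edges covering $e$ from a range tree. Say that $e$ \emph{names} each heavy path containing an edge covered by one of them. It names $O(\log^2n)$ paths.

Let $S$ be caught with crossing edges $e$ and $f$. Let $y_e,y_f\ge0.99c$ be the weights covering $e$ and $f$. The weight covering both is
\[
\tfrac12\bigl(y_e+y_f-\cut_v(S)\bigr)\ge\tfrac12(y_e-0.13c)\ge y_e/3 .
\]
So w.h.p.\ $e$ names the path of $f$, and likewise $f$ names the path of $e$.

For distinct heavy paths $P$ and $Q$, list the edges of $P$ that name $Q$ and the edges of $Q$ that name $P$. Split each list at the vertex of its path nearest to the other path. This gives up to four pairs of nonempty lists. In addition, halve every heavy path recursively and pair the two halves at each step. All these pairs of lists are produced by sorting, and their total length is $\tO(|X|)$. Some pair has $e$ in one list and $f$ in the other.

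The two lists of a pair lie on a simple path of $T$, in the order $e_p,\dots,e_0,f_0,\dots,f_q$. Deleting these edges leaves components
\[
L,\ A_p,\dots,A_1,\ M,\ A'_1,\dots,A'_q,\ R
\]
along that path. The inner sides of the cuts $\{e_i,f_j\}$ form a grid with $S_0=M$. The outer sides form a grid with $S_0=L\cup R$ and both sequences reversed.
\end{proof}

\subsection{Searching a grid}

Fix a grid. Let $\alpha_i$ be the minimum of $1.1c$ and of all values $d(A_r\cup\dots\cup A_s)$ with $1\le r\le s\le i$. Define $\beta_j$ in the same way from $A'_1,\dots,A'_j$. Both sequences are nonincreasing, and $\alpha_0=\beta_0=1.1c$. A cell is \emph{admissible} if
\[
d(S(i,j))<\min\{\alpha_i,\beta_j\}.
\]
A cell that is a target is admissible, because the sets defining $\alpha_i$ and $\beta_j$ are proper subsets of it. Admissibility is much weaker than extremeness, but it already forces a rigid structure.

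\begin{lemma}\label{lem:chain}
There are no admissible cells $(i,j)$ and $(i',j')$ with $i<i'$ and $j>j'$.
\end{lemma}
\begin{proof}
The two differences of these cells are $A_{i+1}\cup\dots\cup A_{i'}$ and $A'_{j'+1}\cup\dots\cup A'_j$. Posimodularity would give
\[
\alpha_{i'}+\beta_j\le d(S(i',j'))+d(S(i,j))<\alpha_{i'}+\beta_j.\qedhere
\]
\end{proof}

So the admissible cells form a chain. We locate it with row minima. Some care is needed because the evaluator may return $\infty$, which destroys the Monge property.

\begin{lemma}\label{lem:rows}
Consider the array $d(S(i,j))$, or the triangular array $d(A_r\cup\dots\cup A_s)$ with rows $s$ and columns $r\le s$. Suppose each row is given an interval of columns. For every row whose minimum over its interval is less than $1.1c$, we can find that minimum and its position. This takes $\tO(p+q+2)$ evaluations and work, and polylogarithmic depth.
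\end{lemma}
\begin{proof}
Split each interval into $O(\log n)$ dyadic ranges. Each dyadic range, together with the rows that use it, forms a full rectangular array. These arrays have $\tO(p+q+2)$ rows and columns in total, so it suffices to treat one.

Order its rows and its columns so that the sets grow. By submodularity the array is Monge, so the position of the leftmost row minimum is nondecreasing. All row minima are then found by scanning the middle row and recursing on both sides in parallel. The same holds for any subset of the rows, and with $d_H$ in place of $d$.

First run this search on $d_H$, and discard the rows whose minimum is at least $1.12c$. Their minimum under $d$ exceeds $1.1c$, while every remaining row has minimum less than $2c$ under $d$. Then run the search on the remaining rows with the evaluator. By induction, each scanned range contains the true leftmost minimum of its row. That entry is returned exactly and no entry is underestimated, so the search behaves as it would with exact values.
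\end{proof}

\begin{lemma}\label{lem:adm}
The admissible cells can be listed with $\tO(p+q+2)$ evaluations and work, and polylogarithmic depth.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:rows} and prefix minima give all $\alpha_i$ and $\beta_j$. We find the admissible cells with $\alpha_i\le\beta_j$; the others are symmetric.

In row $i$ the columns with $\beta_j\ge\alpha_i$ form a prefix, and a cell in this window is admissible exactly when its value is less than $\alpha_i$. Apply Lemma~\ref{lem:rows} to these windows. We obtain the rows $i_1<i_2<\cdots$ that have an admissible cell in their window, and one such cell $(i_r,j_r)$ in each. By Lemma~\ref{lem:chain} we have $j_1\le j_2\le\cdots$, and every admissible cell of row $i_r$ lies between columns $j_{r-1}$ and $j_{r+1}$. At the two ends, read these as $0$ and $q$. These ranges contain $O(p+q+2)$ cells in total, and we evaluate all of them.
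\end{proof}

\subsection{Discarding false candidates}

The \emph{candidates} of $T$ are the admissible cells and the sides of single tree edges, restricted to sets of value less than $1.1c$ that $T$ catches. Over all trees there are $\tO(|X|)$ candidates, and w.h.p.\ they include every target. Hence a candidate $S$ is extreme if and only if no candidate $A\subsetneq S$ has $d(A)\le d(S)$. Such an $A$ may come from another tree, but it still has a short description in the tree of $S$.

\begin{claim}\label{clm:short}
Let $S$ be a candidate of $T$, and let $\emptyset\ne A\subseteq S$ have $d(A)\le d(S)$. Then $A$ is a union of $O(\log^2n)$ intervals in the preorder of $T$.
\end{claim}
\begin{proof}
If the anchor $v$ is not in $A$, then $\cut_v(A)=d_H(A)\le1.12c$. Otherwise $v\in S$, and
\[
\cut_v(A)=d_H(X\setminus A)\le d_H(X\setminus S)+d_H(S)+d_H(A)\le3.36c,
\]
since $d_H(X\setminus S)=\cut_v(S)$. By \eqref{eq:cross}, $O(\log^2n)$ edges of $T$ cross $A$.
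\end{proof}

For each tree $T$, use Lemma~\ref{lem:convert} to express in its preorder every candidate, from any tree, that has this few intervals. Write a candidate $S$ of $T$ as three separated intervals, some possibly empty. Then $A\subseteq S$ exactly when the intervals of $A$ can be divided into three consecutive groups, possibly empty, whose spans lie in the respective intervals of $S$.

For each of the $O(\log^4n)$ ways to divide $A$, store the endpoints of the three spans as a point in six dimensions, with key $(d(A),|A|)$. An empty span has endpoints $(+\infty,-\infty)$. One range query now returns the lexicographically least key of a stored candidate inside $S$. By Claim~\ref{clm:short}, $S$ is extreme exactly when this key is $(d(S),|S|)$.

The surviving sets are laminar, so we remove duplicates by comparing sizes and least vertices. It remains to find the smallest set containing a given vertex, and the smallest set above a given size containing it, which gives parents. Each is one range-minimum query per tree over the intervals of the surviving sets. This proves Theorem~\ref{thm:phase}.

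\section{All Extreme Sets}\label{sec:all}

In this section we prove the first item of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:extreme}
The forest of extreme sets of a graph with positive real weights, with their values, can be computed w.h.p.\ using $O(mh^3)+\tO(nB^4)$ work and polylogarithmic depth.
\end{theorem}

We first show how one preprocessing of the edges serves $O(\log B)$ consecutive phases. We then remove the dependence on the range of the weights.

\subsection{Many phases from one preprocessing}

\begin{lemma}\label{lem:stage}
Consider an instance with $n'$ vertices and $m'$ edges, and suppose we know its extreme sets of value less than $c_0$. Then w.h.p.\ we can find those of value less than $Bc_0$ with $O(m'h^2)+\tO(n'B^4)$ work and polylogarithmic depth.
\end{lemma}
\begin{proof}
We contract the graph to bound its total weight, and then build the sketches and the evaluator.

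\paragraph{Contraction.} Perform $r=O(h)$ independent trials. In each, keep every edge $e$ with probability $\min\{1,w(e)/(B^2c_0)\}$ and compute connected components. Merge the vertices that share a component in all trials. (Voting among random contractions is also used in \cite{GNT20}.)

In one trial, a set of value less than $Bc_0$ is crossed by a kept edge with probability at most $1/B$. So it is a union of merged classes with probability at least $1-B^{-r}$, and w.h.p.\ all extreme sets of value less than $Bc_0$ survive. No false ones appear, since a non-extreme set in this range properly contains an extreme set of no larger value, which survives. From now on we work in the contracted graph, where $o$ denotes the class of $o$.

In one trial, a cut of value at least $z=(n'+C\log n)B^2c_0$ has no kept edge with probability at most $e^{-n'-C\log n}$. So w.h.p.\ every such cut has a kept edge. Some bipartition of the components cuts at least half of the weight between components, and it cuts no kept edge. That weight is therefore less than $2z$. The contracted graph thus has total weight $W\le2rz=\tO(n'B^2c_0)$.

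We compute prefix sums of its edge weights once. After that, a $c$-sample for any $c\ge c_0$ costs $\tO(n'B^2)$ work by binary search. If $W<c$, there is nothing left to find at level $c$ or above.

\paragraph{Sketches.} Suppose the $c$-parts are known. Add a dummy edge of weight $c$ from one vertex of each part to $o$. By Lemma~\ref{lem:parts} the resulting graph has minimum cut at least $c$. Let $H_c$ be a $c$-sample of the real edges. At most one dummy edge leaves a subset $A$ of a part, so Lemma~\ref{lem:sample} gives
\begin{equation}\label{eq:sketch}
|d_{H_c}(A)-d(A)|\le(d(A)+c)/200 .
\end{equation}
If $A$ is a nonempty proper subset of its part, then $d(A)\ge c$. So $H_c$ is a sketch for every part.

\paragraph{Evaluator.} By Lemma~\ref{lem:sample}, $H_{c_0}$ together with its dummy edges is connected. Take any spanning tree of it, let $\sigma_0$ be its preorder, and apply Lemma~\ref{lem:sums} to the contracted graph in the order $\sigma_0$.

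Let $c_0\le c\le Bc_0$, and let $A$ be a subset of a $c$-part with $d(A)\le2c$. Then $A$ lies in a $c_0$-part. By \eqref{eq:sketch}, it is crossed by $O(B\log n)$ edges of $H_{c_0}$ and at most one dummy edge. So $A$ is a union of $O(B\log n)$ intervals of $\sigma_0$.

Given a query, we count its $\sigma_0$-intervals by Lemma~\ref{lem:convert}, and return $\infty$ if this bound is exceeded. Otherwise we list them, and add up the weights between each interval of $A$ and each interval of its complement. This is $\tO(B^2)$ calls to Lemma~\ref{lem:sums}, or $\tO(B^4)$ work.

\paragraph{Phases.} For each $c=1.1^ic_0<Bc_0$ in turn, apply Theorem~\ref{thm:phase} to all $c$-parts in parallel. By Lemma~\ref{lem:parts} this finds every extreme set with value in $[c,1.1c)$. We keep, for each vertex, the smallest known extreme set containing it. These pointers give the next partition, and the parents of the maximal new sets. Sets of value at least $Bc_0$ from the last phase are dropped. Each sketch edge meets at most two parts, so each phase costs $\tO(n'B^4)$.
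\end{proof}

The preprocessing can be reused when edges are added. We will need this in Section~\ref{sec:last}.

\begin{corollary}\label{cor:reuse}
Let $G$ have integer weights and known minimum cut value $\lambda\ge1$. After $O(mh^2)+\tO(nB^4)$ work, we can answer the following query w.h.p.\ with $\tO(nB^4)$ work: given a set $M$ of at most $n$ unit edges, find all minimal sets of value $\lambda$ in $G+M$. All depths are polylogarithmic.
\end{corollary}
\begin{proof}
Preprocess $G$ as above, with $U=V$, an isolated $o$, and $c_0=\lambda$. W.h.p.\ all $O(n^2)$ minimum cuts of $G$ survive the contraction, and every set of value $\lambda$ in $G+M$ is a side of one of them. For a query, run one phase at level $\lambda$ on the contracted graph plus $M$. Its only part is $V$, and its total weight is $\tO(nB^2\lambda)$. The evaluator adds $d_M(A)$, taken from a range tree, to the answer for $G$. Return the extreme sets of value $\lambda$.
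\end{proof}

\subsection{Arbitrary weights}

We split the weights into windows along a maximum spanning forest, a device used for sparsification in \cite{BK15}. A \emph{$\theta$-component} is a connected component of the edges of weight at least $\theta$. Let $N=2m$. Let $c_1$ be the least weight in the forest, and $c_{i+1}$ the least forest weight that is at least $Nc_i$. Put
\[
\lo_i=c_i/N,\qquad\hi_i=N^2c_i .
\]
Every number lies in at most three windows $[\lo_i,\hi_i)$.

For each $i$ and each $\lo_i$-component $U$ that contains at least two $\hi_i$-components, form an instance by contracting each of these $\hi_i$-components, and contracting $V\setminus U$ to $o$.

\begin{claim}\label{clm:window}
Let $S$ be extreme in $G$ with $d(S)>0$. There is a least $i$ with $d(S)<\hi_i$, and $S$ is an extreme set of an instance of window $i$. Conversely, every extreme set of value less than $\hi_i$ in such an instance is extreme in $G$.
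\end{claim}
\begin{proof}
The largest weight $\theta$ of an edge leaving $S$ is a forest weight, so $c_j\le\theta<Nc_j$ for some $j$. Then $d(S)\le m\theta<\hi_j$. Hence $i$ exists and $i\le j$. For $\emptyset\ne A\subsetneq S$, the weight between $A$ and $S\setminus A$ is
\[
\tfrac12\bigl(d(A)+d(S\setminus A)-d(S)\bigr)>\tfrac12d(S)\ge\tfrac12c_i ,
\]
so some edge between them has weight at least $\lo_i$. Thus $S$ lies in a $\lo_i$-component $U$, and $S\ne U$ because $\theta\ge\lo_i$. Finally, $S$ is a union of $\hi_i$-components because $d(S)<\hi_i$. The converse holds because any set that splits a $\hi_i$-component has value at least $\hi_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extreme}]
We build the instances, solve them, and join the resulting forests.

\paragraph{Building the instances.} Let the \emph{bottleneck} of two vertices be the least weight on the forest path between them, or $0$ if there is none. They lie in different vertices of the set $U$ of an instance of window $i$ exactly when their bottleneck is in $[\lo_i,\hi_i)$. Applying this to forest edges and to all edges shows that the instances have $O(n)$ vertices and $O(m+n)$ edges in total, once parallel edges to $o$ are merged.

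Order $V$ so that all $\theta$-components, for all $\theta$, are intervals. To do so, split the forest edges at the median weight. Recursively order each component of the heavier half and, in parallel, the forest with these components contracted. This takes $\tO(n)$ work. The bottleneck of two vertices is the least bottleneck of a consecutive pair between them. So a range-minimum table identifies the instances with $\tO(n)$ work, and assigns each edge to its at most three instances with $O(1)$ work.

The vertices of an instance are intervals. We store their boundaries in a $B$-ary trie, which maps an endpoint of an edge to its interval with $O(h)$ work. The tries have total size $\tO(nB)$. The weight from each instance vertex to $o$ is given by two queries to Lemma~\ref{lem:sums}.

\paragraph{Solving them.} In an instance of window $i$, every nonempty proper subset of $U$ has value at least $\lo_i$. So the only possible extreme set of value less than $\lo_i$ is $U$, which we check directly. Since $\hi_i/\lo_i=N^3$, $O(h)$ applications of Lemma~\ref{lem:stage} reach $\hi_i$. All instances run in parallel, with total work $O(mh^3)+\tO(nB^4)$. From window $i$ we keep the sets of positive value in $[\hi_{i-1},\hi_i)$, where $\hi_0=0$. We add the connected components as window $0$. By Claim~\ref{clm:window} each extreme set of $G$ is kept exactly once.

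\paragraph{Joining the forests.} For each instance vertex that lies in a kept set of its instance, record its interval, its window, and the smallest such set. Record the connected components likewise. Let $S$ be a maximal kept set of its instance, and let $v\in S$. The extreme sets containing $v$ form a chain whose values decrease as the sets grow. So the parent of $S$ is given by the record containing $v$ from the latest window before that of $S$. A range query finds it.
\end{proof}

\section{Splitting-Off and Augmentation}\label{sec:split}

From now on the weights are integers and $n\ge2$. Both remaining problems reduce to the following.

\begin{theorem}\label{thm:split}
Let $k\ge2$, and let $b:V\to\mathbb Z_{\ge0}$ have even sum and satisfy
\begin{equation}\label{eq:cover}
d(S)+b(S)\ge k\qquad\text{for all }\emptyset\ne S\subsetneq V .
\end{equation}
With $O(mh^3)+\tO(nB^4)$ work and polylogarithmic depth, we can find w.h.p.\ $O(n)$ integer-weighted edges with degrees $b$ whose addition makes $G$ $k$-edge-connected. Loops are allowed and count twice.
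\end{theorem}

To split off a vertex $s$, apply the theorem to the graph without $s$, with $b(v)$ the weight of the edge $sv$. Condition \eqref{eq:cover} says exactly that the other vertices are $k$-edge-connected. Augmentation is treated in Section~\ref{sec:aug}.

Order the vertices so that every extreme set is an interval. Give each vertex $v$ a supply of $b(v)$ \emph{stubs}, and number all stubs consecutively from $0$ in this order. A new unit edge joins two stubs. There may be exponentially many stubs, so we only ever store intervals of them. Let $\lambda$ be the minimum cut value, which is the least value of an extreme set other than $V$. Assume $\lambda<k$, as otherwise any pairing works. In this section all extreme sets and minimizers are nonempty proper subsets of $V$.

\subsection{A schedule for the stubs}

For a set $Q$ of stubs, let $Q(S)$ be the number of them at vertices of $S$. Consider the following sequential process, which starts with $Q=\emptyset$. For $\ell=\lambda,\dots,k-1$, every minimal minimizer $X$ of $d+Q$ adds its first unused stub to $Q$. That stub has \emph{level} $\ell$ and \emph{owner} $X$. (Assignments of connectivity levels to vertices also appear in \cite{NI99}.)

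An owner $X$ is extreme in $G$, since $d(Y)+Q(Y)>d(X)+Q(X)$ for $Y\subsetneq X$ implies $d(Y)>d(X)$. So the owners at one level are disjoint. Every minimizer contains an owner, and each owner gains exactly one stub. By induction, the minimum of $d+Q$ at the start of level $\ell$ is $\ell$. By \eqref{eq:cover}, an owner always has an unused stub.

The outcome of the process has a closed form. For an extreme set $X$, let $s_X$ be the number of stubs before it. For an extreme $Y\subsetneq X$, put
\[
t(X,Y)=\begin{cases}d(Y)-d(X)&\text{if }d(Y)-s_Y\le d(X)-s_X,\\ d(Y)-d(X)+b(Y)&\text{otherwise.}\end{cases}
\]
Let $t_X$ be the minimum of $\max\{k-d(X),0\}$ and all $t(X,Y)$.

\begin{lemma}\label{lem:schedule}
The process takes stub number $x$ if and only if $s_X\le x<s_X+t_X$ for some extreme set $X$. Its owner is the largest such $X$, and its level is $d(X)+x-s_X$ for that $X$.
\end{lemma}
\begin{proof}
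Call an extreme set $X$ \emph{alive} if $d(X)+Q(X)<k$ and $Q(X\setminus Y)<d(Y)-d(X)$ for all $\emptyset\ne Y\subsetneq X$. The second condition says that all such $Y$ are more expensive than $X$ under $d+Q$. It suffices to check it for extreme $Y$. As $Q$ grows, a set that is not alive never becomes alive. Owners are alive when they take a stub, and no set is alive at the end.

While $X$ is alive, no proper subset of it is a minimizer. So any stub of $X$ taken in this period is taken by $X$ or a superset, and it is the first unused stub of $X$. At most one is taken per level. Hence the stubs of $X$ taken while it is alive form the shortest prefix that stops it from being alive.

This prefix has length $t_X$. Indeed, $s_Y-s_X$ stubs of $X$ come before $Y$, so $t(X,Y)$ is the length at which a prefix first has $d(Y)-d(X)$ stubs outside $Y$. Lengths above $b(X)$ do not matter, since $k-d(X)\le b(X)$.

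When a stub is taken, its owner is alive and no proper superset of the owner is. So the owner is the largest $X$ with this stub among its first $t_X$. The level is the current value $d(X)+Q(X)=d(X)+x-s_X$.
\end{proof}

Each $t_X$ is given by two range-minimum queries over the descendants of $X$, split according to $d(Y)-s_Y$. The set $X$ owns the stubs $x$ with
\[
\max\Bigl\{s_X,\ \max_{X'\supsetneq X}(s_{X'}+t_{X'})\Bigr\}\le x<s_X+t_X ,
\]
where $X'$ ranges over extreme sets, and their levels are consecutive. So the whole schedule is described by $O(n)$ intervals and is computed with $\tO(n)$ work and polylogarithmic depth.

Next we link the scheduled stubs into \emph{strands}. An owner $X$ at level $\ell<k-1$ is still a minimizer at level $\ell+1$, so it contains an owner of that level. Link the stub of $X$ to the stub of one such owner. Different stubs get different successors, because owners at one level are disjoint. Each strand therefore has one stub at every level from its \emph{birth} up to $k-1$.

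A choice is needed only where the interval owned by $X$ ends. There we look for an owner inside $X$ whose interval begins at the next level, by sorting and binary search. List ranking then gives the strands. Each strand is a piecewise constant map from levels to vertices, with $O(n)$ pieces over all strands.

\subsection{Reaching connectivity $k-1$}

The following is a version of the path lemma of Bencz\'ur and Karger \cite{BK00}. We include its proof.

\begin{lemma}\label{lem:path}
Let $K$ have integer weights and minimum cut value $\ell$, and let $X_1,\dots,X_r$ be all its minimal sets of value $\ell$, in any order. Let $P$ consist of unit edges $e_1,\dots,e_{r-1}$, where $e_i$ joins $X_i$ to $X_{i+1}$. Then every extreme set of $K+P$ contains no edge of $P$ and is extreme in $K$.
\end{lemma}
\begin{proof}
Write $d'$ for the cut function of $K+P$. Suppose that $S$ is extreme in $K+P$, and that $e_i,\dots,e_{j-1}$ is a maximal nonempty run of edges inside $S$.

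If $X_i\not\subseteq S$, then $d_K(X_i\setminus S)\ge d_K(X_i)+1$, and posimodularity gives $d_K(S\setminus X_i)\le d_K(S)-1$. The only edge of $P$ between $S\cap X_i$ and $S\setminus X_i$ is $e_i$. So $d'(S\setminus X_i)\le d'(S)$, a contradiction. Hence $X_i\subsetneq S$, and likewise $X_j\subsetneq S$.

The edges $e_{i-1}$ and $e_j$, where they exist, therefore cross $S$. If both exist, then $d'(S)\ge\ell+2=d'(X_i)$. Otherwise $S$ contains $X_1$ or $X_r$, of value $\ell+1$ under $d'$. If exactly one of the two edges exists, then $d'(S)\ge\ell+1$. If neither exists, then $V\setminus S$ contains none of the sets $X_1,\dots,X_r$, so already $d_K(S)\ge\ell+1$. Each case contradicts extremeness.

Thus $S$ contains no edge of $P$. On subsets of $S$, the function $d'-d_K$ counts endpoints of $P$ and is monotone. So $S$ is extreme in $K$.
\end{proof}

Both sides of a minimum cut contain an owner, so at least two strands are born at level $\lambda$. Call two of them the \emph{left} and \emph{right} strands, and the rest \emph{ordinary}. Sort the ordinary strands by birth.

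For each $\ell=\lambda,\dots,k-2$ we define a path $P_\ell$. It starts at the level-$\ell$ stub of the left strand and ends at the level-$\ell$ stub of the right strand. In between it visits, in sorted order, the ordinary strands whose birth is at most $\ell$ and has the same parity as $\ell$. It enters each of them at its level-$\ell$ stub and leaves at its level-$(\ell+1)$ stub. No stub is used twice. Let $G_\ell=G+P_\lambda+\dots+P_{\ell-1}$.

\begin{lemma}\label{lem:levels}
For $\lambda\le\ell\le k-1$, the graph $G_\ell$ has minimum cut value $\ell$. Its minimal sets of value $\ell$ are the owners of the level-$\ell$ stubs that it does not use.
\end{lemma}
\begin{proof}
We show by induction that, in addition, no extreme set of $G_\ell$ contains an added edge. This is trivial for $\ell=\lambda$. Assume it for $\ell$, and let $Q$ be the set of stubs used in $G_\ell$. Then $d_{G_\ell}\le d+Q$, with equality on the extreme sets of $G_\ell$. Every minimizer of $d_{G_\ell}$ contains an extreme one. So the two functions have the same minimum and the same minimal minimizers.

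The set $Q$ consists of all stubs of level below $\ell$ and some stubs of level $\ell$, excluding those of the left and right strands. So $d+Q$ has minimum $\ell$, and its minimal minimizers are the owners of the unused level-$\ell$ stubs.

If $\ell\le k-2$, these are exactly the level-$\ell$ stubs that $P_\ell$ uses. The next stub on each of their strands lies inside the same owner. Hence Lemma~\ref{lem:path} applies to $G_\ell$ and $P_\ell$, and gives the inductive statement for $\ell+1$.
\end{proof}

We never build the paths one at a time. Within one parity class, an ordinary strand is joined only to its two neighbors in the sorted order and to the right strand. The left strand acts as the first member of both classes. Each pair of strands is joined at every second level of an interval, and the intervals involving the right strand are disjoint within each parity. Merging the pieces of each pair therefore yields $G_{k-1}$ as $G$ plus $O(n)$ weighted edges. This takes $\tO(n)$ work and polylogarithmic depth.

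\subsection{The last unit of connectivity}\label{sec:last}

Let $G'=G_{k-1}$. The \emph{terminals} are the unused stubs of level $k-1$. If their number is odd, we add one more unused stub, which exists because $b(V)$ is even. There are at most $n+1$ terminals. We build a matching $M$ on them. Call a set \emph{tight} if it has value $k-1$ in $G'+M$. We maintain the following invariant, which holds for $M=\emptyset$ by Lemma~\ref{lem:levels}:
\begin{equation}\label{eq:inv}
\text{every tight set contains an unmatched terminal.}
\end{equation}

Since $k\ge2$, the graph $G'$ is connected. By the cactus representation \cite{DKL76}, there is then a circular order of $V$ in which both sides of every minimum cut are arcs. We use this order only in the analysis.

Suppose $q\ge16$ terminals are unmatched. A \emph{round} chooses $2\lfloor q/16\rfloor$ of them uniformly at random, pairs them arbitrarily, and adds the pairs to $M$. It finds the minimal tight sets by Corollary~\ref{cor:reuse}, and calls one \emph{bad} if it contains no unmatched terminal. It then removes the new pairs that lie inside bad sets.

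\begin{claim}
A round preserves \eqref{eq:inv}, and in expectation it matches at least $q/24$ terminals.
\end{claim}
\begin{proof}
A bad set was tight before the round, so it contained an unmatched terminal. All such terminals in it were chosen, and they are paired with each other because the set is still tight.

Suppose that after the round a tight set $S$ has no unmatched terminal. Then no removed pair has an end in $S$, so $S$ was tight before the removal and contained a bad set. That set contains a removed pair, a contradiction.

Let $\gamma=2\lfloor q/16\rfloor/q$, so that $1/16\le\gamma\le1/8$. Among the $q$ terminals, those in a bad set form an arc of even length $j\ge2$, all of whose members were chosen. There are at most $q$ arcs of length $j$, and each is fully chosen with probability at most $\gamma^j$. So the expected number of terminals in removed pairs is at most
\[
q\sum_{j=2,4,\dots}j\gamma^j=\frac{2\gamma^2q}{(1-\gamma^2)^2}\le\frac{\gamma q}3 .
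\]
At least $2\gamma q/3\ge q/24$ chosen terminals stay matched in expectation.
\end{proof}

After $O(\log n)$ rounds, w.h.p.\ fewer than $16$ terminals are unmatched. We try all their perfect matchings, testing each by Corollary~\ref{cor:reuse}. One of them leaves no tight set, by the argument of \cite{NGM97}. Indeed, by \eqref{eq:inv} applied to a tight set and its complement, the unmatched terminals of a tight set form a nonempty proper arc. Matching each terminal to the opposite one on the circle crosses every such arc.

The graph is now $k$-edge-connected. An even number of stubs is left, and we pair the first half with the second half, which adds $O(n)$ weighted edges. The work is dominated by Theorem~\ref{thm:extreme} and by one preprocessing and $O(\log n)$ queries of Corollary~\ref{cor:reuse}. This proves Theorem~\ref{thm:split}.

\subsection{Optimal augmentation}\label{sec:aug}

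For $k=1$ we join the components by a path. For $k\ge2$ we use the standard reduction to splitting-off \cite{Fra92,BK00}. For each extreme set $X\ne V$ define
\[
\nu(X)=\max\Bigl\{k-d(X),\ \sum_{Y\text{ child of }X}\nu(Y)\Bigr\},
\]
where an empty sum is $0$. Tree contraction computes these numbers. For each $X$, place $\nu(X)-\sum_Y\nu(Y)$ stubs on any vertex of $X$, and let $b$ count all the stubs.

Then $b(X)\ge\nu(X)\ge k-d(X)$ for every extreme $X\ne V$. This implies \eqref{eq:cover}, since every nonempty set contains an extreme set of no larger value. Unrolling the recursion shows that $b(V)=\sum_i(k-d(Y_i))$ for some disjoint sets $Y_i\ne V$. A new unit edge raises the value of at most two of them, so every augmentation has weight at least $\lceil b(V)/2\rceil$. Add one stub if $b(V)$ is odd, and apply Theorem~\ref{thm:split}. The result has exactly this weight, so it is optimal. This completes the proof of Theorem~\ref{thm:main}.

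\begin{thebibliography}{GSSB15}\small
\bibitem[AB21]{AB21} D. Anderson and G. E. Blelloch. Parallel minimum cuts in $O(m\log^2n)$ work and low depth. SPAA 2021.
\bibitem[Ben99]{Ben99} A. A. Bencz\'ur. Parallel and fast sequential algorithms for undirected edge connectivity augmentation. \emph{Math. Program.} 84, 1999.
\bibitem[BK00]{BK00} A. A. Bencz\'ur and D. R. Karger. Augmenting undirected edge connectivity in $\tO(n^2)$ time. \emph{J. Algorithms} 37, 2000.
\bibitem[BK15]{BK15} A. A. Bencz\'ur and D. R. Karger. Randomized approximation schemes for cuts and flows in capacitated graphs. \emph{SIAM J. Comput.} 44, 2015.
\bibitem[CLP22a]{CLP22a} R. Cen, J. Li and D. Panigrahi. Augmenting edge connectivity via isolating cuts. SODA 2022.
\bibitem[CLP22b]{CLP22b} R. Cen, J. Li and D. Panigrahi. Edge connectivity augmentation in near-linear time. STOC 2022. arXiv:2205.04636.
\bibitem[DKL76]{DKL76} E. A. Dinits, A. V. Karzanov and M. V. Lomonosov. On the structure of a family of minimal weighted cuts in a graph. \emph{Studies in Discrete Optimization}, Nauka, 1976.
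\bibitem[Fra92]{Fra92} A. Frank. Augmenting graphs to meet edge-connectivity requirements. \emph{SIAM J. Discrete Math.} 5, 1992.
\bibitem[GG18]{GG18} B. Geissmann and L. Gianinazzi. Parallel minimum cuts in near-linear work and low depth. SPAA 2018.
\bibitem[GH26]{GH26} I. Gholami and M. Hajiaghayi. Linear single-source shortest path and minimum cut, almost. arXiv:2611.34911, 2026.
\bibitem[GMV91]{GMV91} J. Gil, Y. Matias and U. Vishkin. Towards a theory of nearly constant time parallel algorithms. FOCS 1991.
\bibitem[GMW21]{GMW21} P. Gawrychowski, S. Mozes and O. Weimann. A note on a recent algorithm for minimum cut. SOSA 2021.
\bibitem[GNT20]{GNT20} M. Ghaffari, K. Nowicki and M. Thorup. Faster algorithms for edge connectivity via random 2-out contractions. SODA 2020.
\bibitem[GSS82]{GSS82} L. M. Goldschlager, R. A. Shaw and J. Staples. The maximum flow problem is log space complete for P. \emph{Theoret. Comput. Sci.} 21, 1982.
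\bibitem[GSSB15]{GSSB15} Y. Gu, J. Shun, Y. Sun and G. E. Blelloch. A top-down parallel semisort. SPAA 2015.
\bibitem[J\'aJ92]{JaJa92} J. J\'aJ\'a. \emph{An Introduction to Parallel Algorithms}. Addison-Wesley, 1992.
\bibitem[Kar99]{Kar99} D. R. Karger. Random sampling in cut, flow, and network design problems. \emph{Math. Oper. Res.} 24, 1999.
\bibitem[Kar00]{Kar00} D. R. Karger. Minimum cuts in near-linear time. \emph{J. ACM} 47, 2000.
\bibitem[LMN21]{LMN21} A. L\'opez-Mart\'inez, S. Mukhopadhyay and D. Nanongkai. Work-optimal parallel minimum cuts for non-sparse graphs. SPAA 2021. arXiv:2102.06565.
\bibitem[Lov79]{Lov79} L. Lov\'asz. \emph{Combinatorial Problems and Exercises}. North-Holland, 1979.
\bibitem[MN20]{MN20} S. Mukhopadhyay and D. Nanongkai. Weighted min-cut: sequential, cut-query, and streaming algorithms. STOC 2020.
\bibitem[NGM97]{NGM97} D. Naor, D. Gusfield and C. Martel. A fast algorithm for optimally increasing the edge connectivity. \emph{SIAM J. Comput.} 26, 1997.
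\bibitem[NI99]{NI99} H. Nagamochi and T. Ibaraki. Augmenting edge-connectivity over the entire range in $\tO(nm)$ time. \emph{J. Algorithms} 30, 1999.
\bibitem[NW61]{NW61} C. St. J. A. Nash-Williams. Edge-disjoint spanning trees of finite graphs. \emph{J. London Math. Soc.} 36, 1961.
\bibitem[PR02]{PR02} S. Pettie and V. Ramachandran. A randomized time-work optimal parallel algorithm for finding a minimum spanning forest. \emph{SIAM J. Comput.} 31, 2002.
\bibitem[PST95]{PST95} S. A. Plotkin, D. B. Shmoys and \'E. Tardos. Fast approximation algorithms for fractional packing and covering problems. \emph{Math. Oper. Res.} 20, 1995.
\bibitem[WN87]{WN87} T. Watanabe and A. Nakamura. Edge-connectivity augmentation problems. \emph{J. Comput. System Sci.} 35, 1987.
\end{thebibliography}

\appendix
\section{Proofs of Lemmas \ref{lem:sums} and \ref{lem:convert}}

\begin{proof}[Proof of Lemma~\ref{lem:sums}]
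View an edge as a weighted point whose coordinates are the positions of its ends, the smaller one first. For each pair $0\le i,j\le h$, divide the plane into aligned boxes of size $B^i\times B^j$. Group the points by box, and store the total weight of each nonempty box in a hash table. This takes $O(mh^2)$ work. Every interval is a disjoint union of $O(Bh)$ aligned intervals whose lengths are powers of $B$. So a query is the sum of $O(B^2h^2)$ table entries, which are read in parallel.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:convert}]
For $v\in X$, let $v^-$ be its predecessor in $\sigma'$. Store the point $(\sigma(v),\sigma(v^-))$ in a range tree, with a special second coordinate if $v^-$ does not exist or lies outside $X$. A maximal $\sigma'$-interval of $A$ starts at $v$ exactly when $v\in A$ and $v^-\notin A$. This condition describes $O(1)$ disjoint boxes, so the starting points can be counted and listed. The end points are found in the same way from successors, and sorting pairs them with the starting points.
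\end{proof}

\end{document}
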